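\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Pw}{\mathrm{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\Target}{\operatorname{Target}}
\newcommand{\desup}{\mathrm{desup}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rem}{\medskip\noindent\textbf{Remark:} }

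\begin{document}

\title[Terminal Coalgebras without Greatest Congruences]{Terminal Coalgebras in Homotopy Type Theory\\ without Greatest Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gylterud, Stenholm and Veltri proved the Aczel--Mendler terminal coalgebra
theorem in Homotopy Type Theory from propositional resizing. We give a short
proof which does not need that axiom. The terminal coalgebra is the colimit of
all small coalgebras, divided by its own endomorphisms. The proof uses finite
paths and set quotients, and involves no relation lifting, greatest congruence
or coinductive type.

Their model of Aczel's anti-foundation axiom follows, with resizing needed only
for the application to the powerset. We also give a direct proof that their
coiterative hierarchy satisfies Scott's anti-foundation axiom at all levels.
\end{abstract}

\maketitle

\section{Introduction}

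A non-wellfounded set may belong to itself, or begin an infinite descending
chain of members. Such sets are pictured by graphs, and an anti-foundation
axiom decides which graphs picture which sets. Aczel's axiom, AFA, asks that the
nodes of every graph can be labelled by sets in exactly one way, so that the
members of a label are the labels of the successors. Scott's axiom, SAFA,
compares sets by their unfolding trees instead~\cite{Aczel}.
Lindstr\"om~\cite{Lindstrom} modelled AFA in type theory with setoids. Gylterud,
Stenholm and Veltri~\cite{GSV} modelled both axioms in Homotopy Type Theory
(HoTT), with equality of sets given by the identity type.

Their model of AFA comes from the following version of a theorem of Aczel and
Mendler~\cite{AM}, which is our main subject. Here $U$ is a universe of small
types, and $\F$ is $U$-based if each element of $\F X$ comes from a specified
small type over $X$.

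\begin{quote}
\textbf{Terminal coalgebra theorem} \cite[Theorem 6.15]{GSV}: Under
propositional resizing, every $U$-based functor with values in sets has a
terminal coalgebra.
\end{quote}

The proof in~\cite{GSV} develops relation lifting and precongruences, compares
two notions of simplicity, proves terminality against small coalgebras, and
finally extends this to large ones. We replace it by the following argument. Let
$W$ be the colimit of all small coalgebras, and let
\[
  T := W\big/\bigl(w\sim e\,w\ \text{ for all endomorphisms $e$ of $W$}\bigr).
\]
Every coalgebra maps to $W$, because the finite paths leaving a state form a
small coalgebra. It follows that every homomorphism out of $T$ has a left
inverse. Applied to a coequaliser, this shows that parallel homomorphisms into
$T$ are equal. The endomorphisms of $W$ live in the same universe as $W$, so
nothing has to be resized.

\subsection{Related work}

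The classical theorem has several proofs; see Barr~\cite{Barr} and the
discussion by Ad\'amek, Milius and Velebil~\cite[Section 3]{AMV}. The shortest we
know is the one the latter authors give, following Gumm and
Schr\"oder~\cite{GS}. It presents $\F$ as a quotient of a polynomial functor,
takes the terminal coalgebra of that functor as known, and divides it by the
largest congruence. Avigad, Carneiro and Hudon~\cite{ACH} use this method in
Lean, where propositions are impredicative. Thus it relies on an earlier terminal
coalgebra theorem, and on a join over all congruences, which in predicative type
theory raises the universe level. Our proof needs neither.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Homomorphisms exist by & They are unique by\\
\midrule
\cite{AM,GSV} & gluing unique maps on small coalgebras & the greatest precongruence\\
\cite{GS,AMV,ACH} & the theorem for polynomial functors & the largest congruence\\
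This paper & a recursion on finite paths & coequalising endomorphisms\\
\bottomrule
\end{tabular}
\end{center}

Our ingredients are old. The passage from $W$ to $T$ is the dual of Freyd's
construction of an initial object~\cite[Section V.6]{MacLane}. Van den Berg and
De Marchi~\cite{BM} also begin with a weakly terminal colimit of generating
coalgebras. They then divide by a largest bisimulation, and require the functor
to preserve weak pullbacks. Coalgebras of paths are the familiar tree
unfoldings~\cite{Aczel,AP}, and essentially the same ones occur
in~\cite[Section 6.4]{GSV}. What we add is the observation that weak terminality
can be read off from the equations defining these coalgebras, with no prior
uniqueness result, so that Freyd's argument finishes the proof predicatively.

The models of SAFA treated below are those of~\cite{GSV}, whose classical
precursor is due to D'Agostino and Visser~\cite{DV}. Only their verification is
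changed here.

\subsection{Contributions}

\begin{itemize}
\item A single proof, without resizing, of both forms of the terminal coalgebra
  theorem in~\cite[Theorems 6.15 and 6.17]{GSV} (Theorem~\ref{thm:main}). Under
  resizing, our coalgebra agrees with the one constructed there
  (Corollary~\ref{cor:compare}).
\item A derivation from it of the model of AFA in~\cite[Corollary 6.18]{GSV},
  under the same assumption of resizing (Theorem~\ref{thm:afa}).
\item A proof of the SAFA theorem~\cite[Theorem 5.24]{GSV} which needs neither
  bisimulations nor the description of identity types as indexed M-types
  (Theorem~\ref{thm:safa}).
\end{itemize}

No result of~\cite{GSV} is assumed. Unlike the proofs there, ours have not been
checked in a proof assistant.

\subsection{Outline of the paper}

\textbf{Section~\ref{sec:coalg}} contains the whole proof of the terminal
coalgebra theorem. \textbf{Section~\ref{sec:material}} recalls the
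anti-foundation axioms. \textbf{Section~\ref{sec:scott}} verifies Scott's axiom
and \textbf{Section~\ref{sec:aczel}} verifies Aczel's. These last two sections
are independent of each other.

\subsection{Notation and conventions}

We work in HoTT~\cite{HoTT}, with cumulative univalent universes $U:\Type$
closed under the usual type formers, propositional truncation and set quotients.
A type is \emph{small} if it lies in $U$, \emph{essentially small} if it is
equivalent to a small type, and \emph{locally small} if its identity types are
essentially small. We silently replace essentially small types by small ones.
\emph{Propositional resizing} says that all propositions in $\Type$ are
essentially small. It is assumed only where stated, and choice and excluded
middle are never assumed.

For $X:\Type$ and a $\Type$-valued relation $R$ on $X$, the quotient $X/R$ is a
set in $\Type$. The map $[-]_R:X\to X/R$ is surjective, and any function from $X$
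to a set which respects $R$ factors uniquely through it. The relation need not
be an equivalence relation.

\section{Coalgebra}\label{sec:coalg}

The theorem comes in two forms, one for types and one for sets. To prove both at
once, let \emph{object} mean either ``type in $\Type$'' throughout this section,
or ``set in $\Type$'' throughout this section.

\subsection{Based functors}

Fix a functor $\F$ from objects to sets. Thus each object $X$ has a set
$\F X:\Type$, each function $f:X\to Y$ between objects has a function
$\F f:\F X\to\F Y$, and identities and composites are preserved.

\begin{definition}
A \textbf{coalgebra} is an object $X$ with a map $\xi:X\to\F X$. It is
\textbf{small} if $X$ is. The type of \textbf{homomorphisms} from $(X,\xi)$ to
$(Y,\eta)$ is
\[
  \Hom(X,Y):=\sum_{f:X\to Y}\ \prod_{x:X}\ \eta(f\,x)=\F f\,(\xi\,x).
\]
The coalgebra $Y$ is \textbf{terminal} if $\Hom(X,Y)$ is contractible for all
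coalgebras $X$.
\end{definition}

Homomorphisms compose. Since $\F Y$ is a set, two homomorphisms are equal as
soon as their underlying functions are.

\begin{definition}
The functor $\F$ is \textbf{based} if it comes with a function assigning to each
object $X$ and each $u:\F X$ a small object $B$, a map $\iota:B\to X$ and an
element $y:\F B$ with $\F\iota\,y=u$.
\end{definition}

When objects are types, this is the notion called $U$-based in~\cite{GSV}. When
objects are sets, it is the notion called $\Set_U$-based, and our ``terminal'' is
their ``terminal with respect to sets''.

\subsection{Colimits}

A \emph{diagram} consists of types $I,J:\Type$, maps $s,t:J\to I$, coalgebras
$(A_i,\alpha_i)$ for $i:I$, and homomorphisms $f_j:A_{sj}\to A_{tj}$ for $j:J$.
Its \emph{colimit} $L$ is the set quotient of $\sum_{i:I}A_i$ which identifies
$(sj,a)$ with $(tj,f_j\,a)$ for all $j$ and $a$. The maps $c_i:A_i\to L$ given by
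$c_i\,a:=[(i,a)]$ are jointly surjective and satisfy $c_{tj}\circ f_j=c_{sj}$.
The next fact is standard~\cite{Barr,Rutten}.

\begin{lemma}\label{lem:colim}
The colimit $L$ has a coalgebra structure for which every $c_i$ is a
homomorphism.
\end{lemma}

\begin{proof}
Send $c_i\,a$ to $\F c_i\,(\alpha_i\,a)$. This is well defined, because $\F L$ is
a set and
\[
  \F c_{tj}\,(\alpha_{tj}(f_j\,a))
  =\F c_{tj}\,(\F f_j\,(\alpha_{sj}\,a))
  =\F c_{sj}\,(\alpha_{sj}\,a).\qedhere
\]
\end{proof}

\begin{definition}\label{def:WT}
Let $(W,\omega)$ be the colimit of all small coalgebras and all homomorphisms
between them. Let $T$ be the colimit of the diagram whose only coalgebra is $W$
and whose arrows are all homomorphisms $W\to W$, and let $q:W\to T$ be the
quotient homomorphism.
\end{definition}

The first diagram is indexed by types in $\Type$ because $U:\Type$, and the
second because $W:\Type$. By construction, $q$ is surjective and $q\circ e=q$ for
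every homomorphism $e:W\to W$.

\subsection{The Aczel--Mendler theorem}

\begin{lemma}\label{lem:weak}
If $\F$ is based, every coalgebra $(X,\xi)$ has a homomorphism to $W$.
\end{lemma}

\begin{proof}
For each $x:X$ we are given a small object $B_x$, a map $\iota_x:B_x\to X$ and an
element $y_x:\F B_x$ with $\F\iota_x\,y_x=\xi\,x$. Think of $b:B_x$ as an edge
from $x$ to $\iota_x b$. The finite paths leaving $x$ form the small object
\[
  \Path x:=\sum_{k:\mathbb N}\Path_k x,\qquad
  \Path_0 x:=1,\qquad
  \Path_{k+1}x:=\sum_{b:B_x}\Path_k(\iota_x b).
\]
Write $\varepsilon$ for the empty path, and $b\cons p:\Path x$ for the edge
$b:B_x$ followed by $p:\Path(\iota_x b)$. Define $\rho_x:\Path x\to\F(\Path x)$,
for all $x$ together, by recursion on the length:
\[
  \rho_x\,\varepsilon:=\F(\lambda b.\,b\cons\varepsilon)\,y_x,
  \qquad
  \rho_x(b\cons p):=\F(b\cons{-})\,(\rho_{\iota_x b}\,p).
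\]
Each $\Path x$ is now a small coalgebra, and so has a colimit homomorphism
$c_x:\Path x\to W$. Put $h\,x:=c_x\,\varepsilon$.

The second defining equation says exactly that
$b\cons{-}:\Path(\iota_x b)\to\Path x$ is a homomorphism. Hence
$c_x(b\cons\varepsilon)=c_{\iota_x b}\,\varepsilon=h(\iota_x b)$ in $W$. The
first defining equation then gives
\[
  \omega(h\,x)
  =\F c_x\,(\rho_x\,\varepsilon)
  =\F(\lambda b.\,c_x(b\cons\varepsilon))\,y_x
  =\F(h\circ\iota_x)\,y_x
  =\F h\,(\xi\,x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
If $\F$ is based, then $T$ is a terminal coalgebra.
\end{theorem}

\begin{proof}
Every coalgebra $X$ has a homomorphism to $W$, and hence one to $T$. Suppose that
$f,g:X\to T$ are homomorphisms. Lemma~\ref{lem:colim}, applied to this parallel
pair, gives a homomorphism $c:T\to Q$ with $c\circ f=c\circ g$.
Lemma~\ref{lem:weak} gives a homomorphism $h:Q\to W$. Since $h\circ c\circ q$ is
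an endomorphism of $W$, we have $q\circ h\circ c\circ q=q$. As $q$ is a
surjection onto the set $T$, it follows that $q\circ h\circ c=\id$. Therefore
\[
  f=q\circ h\circ c\circ f=q\circ h\circ c\circ g=g.\qedhere
\]
\end{proof}

This completes the proof of the terminal coalgebra theorem. Beyond Martin-L\"of
type theory, it used only function extensionality and set quotients.

\subsection{Comparison with the greatest precongruence}

The theorem in~\cite{GSV} names a particular coalgebra, and we check that it is
isomorphic to $T$. Nothing later depends on this.

A relation $R$ on a coalgebra $(S,\zeta)$ is a \emph{precongruence} if
$\F[-]_R\circ\zeta$ respects $R$. Equivalently, $S/R$ has a coalgebra structure,
necessarily unique, making $[-]_R$ a homomorphism. Let $\sim$ be the union of the
precongruences valued in small propositions. The coalgebra $\nu\F_U$
of~\cite{GSV} is $S/{\sim}$, where $S$ is the disjoint union of all small
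coalgebras, set-truncated when objects are sets.

\begin{corollary}\label{cor:compare}
Assume propositional resizing and let $\F$ be based. If the coalgebra $S$
receives a homomorphism from every small coalgebra, then $\sim$ is a
precongruence and $S/{\sim}$ is terminal. In particular, $\nu\F_U$ is terminal.
\end{corollary}

\begin{proof}
Let $p:S\to T$ be the unique homomorphism. The homomorphisms from small
coalgebras to $T$ are jointly surjective, and by uniqueness they factor through
$p$. So $p$ is surjective. Let $K(s,s')$ be a small proposition equivalent to
$p\,s=p\,s'$. Then $p$ induces a bijection $S/K\simeq T$ carrying $[-]_K$ to $p$,
so $K$ is a precongruence and $S/K$ is terminal. For any precongruence $R$, the
composite homomorphism $S\to S/R\to T$ equals $p$, so $R$ implies $K$. Thus
$\sim$ and $K$ coincide.
\end{proof}

\section{Material set theory in Homotopy Type Theory}\label{sec:material}

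The definitions in this section are taken from~\cite{UMST,GSV}. Levels $n$ and
$k$ range over $0,1,\dots,\infty$. Every map counts as $\infty$-truncated, and
$\infty-1=\infty$. We will use that $(n-1)$-truncated maps compose, and that for
an embedding $i$, a map $v$ is $(n-1)$-truncated if and only if $i\circ v$ is.

\subsection{Families and trees}

Let $\Pw^\infty X:=\sum_{A:U}(A\to X)$, with
$\Pw^\infty f\,(A,v):=(A,f\circ v)$. Let $\Pw^nX$ be the subtype of those $(A,v)$
for which $v$ is $(n-1)$-truncated. In particular,
$\Pw^0X=\sum_{A:U}(A\hookrightarrow X)$ is the restricted powerset. Write
$z\in(A,v)$ for the fibre $\sum_{a:A}(v\,a=z)$. Univalence, and the
correspondence between equivalences over $X$ and fibrewise equivalences, give
\begin{equation}\label{eq:slice}
  \bigl((A,v)=(B,w)\bigr)
  \simeq\sum_{e:A\simeq B}\prod_{a:A}\bigl(v\,a=w(e\,a)\bigr)
  \simeq\prod_{z:X}\bigl((z\in(A,v))\simeq(z\in(B,w))\bigr).
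\end{equation}

Coalgebras and homomorphisms for $\Pw^\infty$ are defined as before, on arbitrary
types, except that the commutation witness is now data. For an element $x$ of
such a coalgebra, we write $(\overline x,\widetilde x)$ for its image under the
structure map.

Scott's axiom is stated in terms of the M-type of trees, for which we quote
Ahrens, Capriotti and Spadotti~\cite[Theorem 7 and its proof]{ACS}. Put $X_0:=1$
and $X_{l+1}:=\Pw^\infty X_l$. Let $p_0:X_1\to X_0$ be the unique map, and put
$p_{l+1}:=\Pw^\infty p_l$. Then
\begin{equation}\label{eq:M}
  M:=\sum_{t:\prod_l X_l}\ \prod_{l:\mathbb N}\,(p_l\,t_{l+1}=t_l)
\end{equation}
has an equivalence $\desup:M\simeq\Pw^\infty M$ making it the terminal
$\Pw^\infty$-coalgebra. We call the unique homomorphism from a coalgebra to $M$
its \emph{unfolding}.

\subsection{Fixed-point models}

\begin{definition}
A \textbf{fixed-point model of level $n$} is a locally small type $V$ with an
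equivalence $m:V\simeq\Pw^nV$. For $z,x:V$ we write $z\in x$ for $z\in m\,x$. An
\textbf{ordered pairing} is an embedding $\pair{-}{-}:V\times V\hookrightarrow V$.
\end{definition}

By~\eqref{eq:slice}, the canonical map from $x=y$ to
$\prod_z((z\in x)\simeq(z\in y))$ is an equivalence. Moreover,
$\sum_z(z\in x)\simeq\overline x$ is essentially small. In the language
of~\cite{GSV}, $(V,\in)$ is a $U$-like $\in$-structure.

\rem Gylterud and Stenholm~\cite[Theorem 1 and Section 5]{UMST} show that every
fixed-point model has an ordered pairing, and satisfies the level $n$ forms of
empty set, unordered tupling, restricted separation, replacement, union,
exponentiation and infinity. As in~\cite{GSV}, this accounts for the axioms other
than anti-foundation. Our proofs do not use it, and apply to any ordered pairing.

\subsection{AFA and SAFA}

Fix a fixed-point model $V$ of level $n$ with an ordered pairing. A \emph{graph}
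is an element $g:V$ each of whose members is of the form $\pair xy$. The type of
edges leaving $x:V$ is $E_x:=\sum_{y:V}(\pair xy\in g)$, with first projection
$\pr_x:E_x\to V$.

\begin{lemma}\label{lem:graph}
For every graph $g$, the formula $m_g\,x:=(E_x,\pr_x)$ defines a map
$m_g:V\to\Pw^nV$, and $(y\in m_g\,x)\simeq(\pair xy\in g)$.
\end{lemma}

\begin{proof}
For $a:\overline g$, write $\widetilde g\,a=\pair{s_a}{t_a}$. Since pairing is an
embedding,
\[
  E_x\simeq\sum_{y:V}\sum_{a:\overline g}(s_a=x)\times(t_a=y)
     \simeq\sum_{a:\overline g}(s_a=x),
\]
which is essentially small. The fibre of $\pr_x$ over $y$ is equivalent to
$\pair xy\in g$, an $(n-1)$-type.
\end{proof}

Let $\Target g:=\sum_{y:V}\exists_{x:V}(\pair xy\in g)$, and let
$j:\Target g\hookrightarrow V$ be the inclusion. Each $\pr_x$ factors as
$j\circ e_x$, where $e_x(y,r):=(y,|(x,r)|)$. Sending $(x,\_)$ to $(E_x,e_x)$
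makes $\Target g$ a $\Pw^\infty$-coalgebra, and makes $j$ a homomorphism to
$(V,m_g)$.

\begin{definition}
For a graph $g$ and a map $d:V\to V$, put
\[
  D_d(x,z):=\sum_{y:V}(\pair xy\in g)\times(d\,y=z).
\]
An \textbf{$\infty$-decoration} of $g$ is a map $d$ with equivalences
$(z\in d\,x)\simeq D_d(x,z)$ for all $x,z:V$. A \textbf{$0$-decoration} is a map
$d$ with equivalences $(z\in d\,x)\simeq\|D_d(x,z)\|_{-1}$ for all $x,z:V$. The
graph is \textbf{Scott $k$-extensional} if the unfolding $\Target g\to M$ is
$(k-1)$-truncated.
\end{definition}

\begin{definition}
The model satisfies \textbf{AFA} if the $0$-decorations of each graph form a
contractible type. It satisfies \textbf{$k$-SAFA} if the $\infty$-decorations of
each graph form a proposition, which is inhabited whenever the graph is Scott
$k$-extensional.
\end{definition}

\section{The coiterative hierarchy}\label{sec:scott}

Two observations shorten the treatment of Scott's axiom. Local smallness is
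visible in the formula~\eqref{eq:M}. And a decoration can be obtained by
unfolding all of $(V,m_g)$ at once, so there is no need to build it on
$\Target g$ and then extend it.

\subsection{The fixed point}

\begin{definition}[{\cite[Section 5.1]{GSV}}]
Fix $n$. For $t:M$, define propositions
\[
  H_0\,t:=\bigl(\widetilde t\text{ is $(n-1)$-truncated}\bigr),\qquad
  H_{l+1}\,t:=\prod_{a:\overline t}H_l(\widetilde t\,a),\qquad
  H\,t:=\prod_{l:\mathbb N}H_l\,t.
\]
Let $V^n_\infty:=\sum_{t:M}H\,t$, with inclusion $i:V^n_\infty\hookrightarrow M$.
\end{definition}

\begin{proposition}\label{prop:fix}
The type $V^n_\infty$ is a fixed-point model of level $n$, whose structure map
$m$ satisfies $\Pw^\infty i\circ m=\desup\circ i$.
\end{proposition}

\begin{proof}
By the first equivalence in~\eqref{eq:slice}, $\Pw^\infty$ preserves local
smallness. So each $X_l$ is locally small, and by function extensionality so is
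$\prod_lX_l$. Formula~\eqref{eq:M} therefore presents $M$ as a sum of essentially
small types over a locally small type. Hence $M$ is locally small, as is its
subtype $V^n_\infty$.

Separating the factor $l=0$ shows that $H\,t$ holds exactly when $\widetilde t$
is $(n-1)$-truncated and takes values in $V^n_\infty$. So $\desup$ restricts to
an equivalence from $V^n_\infty$ to the type of those
$(A,v):\Pw^\infty V^n_\infty$ for which $i\circ v$ is $(n-1)$-truncated. As $i$
is an embedding, this type is $\Pw^nV^n_\infty$.
\end{proof}

\subsection{Scott's anti-foundation axiom}

\begin{theorem}\label{thm:safa}
For all $0\le k\le n\le\infty$, the model $V^n_\infty$ satisfies $k$-SAFA.
\end{theorem}

\begin{proof}
Write $V$ for $V^n_\infty$. Let $g$ be a graph, and let $u:V\to M$ be the
unfolding of $(V,m_g)$. For $d:V\to V$, the type $D_d(x,z)$ is equivalent to the
fibre of $d\circ\pr_x$ over $z$. By~\eqref{eq:slice}, the type of
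$\infty$-decorations of $g$ is therefore equivalent to
\begin{align*}
  &\sum_{d:V\to V}\ \prod_{x:V}\ m(d\,x)=\Pw^\infty d\,(m_g\,x)\\
  &\qquad\simeq\sum_{d:V\to V}\ \prod_{x:V}\
      \desup(i(d\,x))=\Pw^\infty(i\circ d)\,(m_g\,x)\\
  &\qquad\simeq\sum_{f:\Hom((V,m_g),M)}\ \prod_{x:V}H(f\,x)
   \quad\simeq\quad\prod_{x:V}H(u\,x).
\end{align*}
The first step applies $\Pw^\infty i$ to both sides and uses
Proposition~\ref{prop:fix}. Here $\Pw^\infty i$ is an embedding because
postcomposition with $i$ is one. The second step regards $d$ as a map into $M$
whose values satisfy $H$. The third is the terminality of $M$. Thus the
$\infty$-decorations form a proposition.

Now let $g$ be Scott $k$-extensional. The homomorphism $u\circ j$ is the
unfolding of $\Target g$, so it is $(k-1)$-truncated, and hence
$(n-1)$-truncated. Each $e_x$ is $(n-1)$-truncated as well, since
$j\circ e_x=\pr_x$ is. Therefore $u\circ\pr_x=(u\circ j)\circ e_x$ is
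$(n-1)$-truncated. As
\[
  \desup(u\,x)=(E_x,u\circ\pr_x),
\]
this proves $H_0(u\,x)$ for all $x$. The same equation shows that the immediate
subtrees of $u\,x$ are again values of $u$. Induction on $l$ now gives
$H_l(u\,x)$ for all $l$ and $x$, so $g$ has an $\infty$-decoration.
\end{proof}

\section{\texorpdfstring{The terminal $\Pw^0$-coalgebra}{The terminal powerset coalgebra}}\label{sec:aczel}

We now apply Theorem~\ref{thm:main}, with sets as the objects.

\begin{proposition}\label{prop:P0}
Under propositional resizing, forward image makes $\Pw^0$ a based functor on
sets.
\end{proposition}

\begin{proof}
By~\eqref{eq:slice}, $\Pw^0X$ is a set, and its elements are determined by their
members. Let $f:X\to Y$ be a map of sets, and let $s=(A,v):\Pw^0X$. The image of
$f\circ v$ is the quotient of $A$ by the relation $f(v\,a)=f(v\,a')$, which is
small after resizing. This image defines $\Pw^0f\,s:\Pw^0Y$, and
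\begin{equation}\label{eq:image}
  (z\in\Pw^0f\,s)\simeq\Bigl\|\sum_{x:X}(x\in s)\times(f\,x=z)\Bigr\|_{-1}.
\end{equation}
The functor laws follow by comparing members. Finally, $A$ is a small set,
because it embeds in the set $X$, and $\Pw^0v\,(A,\id)=(A,v)$. So $\Pw^0$ is
based.
\end{proof}

\begin{theorem}\label{thm:afa}
Under propositional resizing, $\Pw^0$ has a coalgebra $(V,m)$ which is terminal
with respect to sets. It is a fixed-point model of level $0$, and it satisfies
AFA.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} and Proposition~\ref{prop:P0} provide $(V,m)$. The carrier
is a set, so it is locally small by resizing. Lambek's argument shows that $m$ is
invertible: if $r$ is the homomorphism from $(\Pw^0V,\Pw^0m)$ to $(V,m)$, then
$r\circ m=\id$ by uniqueness, and so $m\circ r=\Pw^0r\circ\Pw^0m=\id$.

Let $g$ be a graph and let $d:V\to V$. Lemma~\ref{lem:graph}
and~\eqref{eq:image} give
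$(z\in\Pw^0d\,(m_g\,x))\simeq\|D_d(x,z)\|_{-1}$. Hence, by~\eqref{eq:slice},
\[
  \bigl(m(d\,x)=\Pw^0d\,(m_g\,x)\bigr)
  \simeq\prod_{z:V}\bigl((z\in d\,x)\simeq\|D_d(x,z)\|_{-1}\bigr).
\]
Taking the product over $x$ and the sum over $d$ identifies the $0$-decorations
of $g$ with the homomorphisms from $(V,m_g)$ to $(V,m)$. These form a
contractible type.
\end{proof}

\rem Resizing cannot be dropped from Proposition~\ref{prop:P0}. Given a
proposition $\varphi$, let $Y$ be the quotient of $2$ in which $[0]=[1]$ is
equivalent to $\varphi$. If the image of $2\to Y$ is essentially small, then so
is $\varphi$.

\section{Conclusion and future work}

The Aczel--Mendler theorem in HoTT follows from colimits of coalgebras, one
recursion on paths, and Freyd's argument, and it holds predicatively. For the
model of AFA, the remaining role of resizing is to make equality in sets small,
so that the restricted powerset is a functor on them.

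We have not settled the question, raised in~\cite{GSV}, of whether $\Pw^0$ has a
terminal coalgebra without resizing. One could try to run the argument on locally
small sets, where forward images are available. The obstacle is that we do not
know the quotients $W$, $T$ and $Q$ to be locally small.

\end{document}
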